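\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\newcommand\s{\sigma}
\newcommand\z{\zeta}
\newcommand\f{\phi}
\newcommand\ve{\varepsilon}
\newcommand\la{\lambda}
\newcommand\BA{\mathbf A}
\newcommand\BZ{\mathbf Z}
\newcommand\BC{\mathbf C}
\newcommand\BU{\mathbf U}
\newcommand\bB{\mathbf B}
\newcommand\Bk{\mathbf k}
\newcommand\Bj{\mathbf j}
\newcommand\SC{\mathscr C}
\newcommand\SP{\mathscr P}
\newcommand\iv{^{-1}}
\newcommand\wt{\widetilde}
\newcommand\ul{\underline}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ch{\operatorname{ch}}
\newcommand\id{\operatorname{id}}
\newcommand\head{\operatorname{hd}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para[1]{\par\medskip\textbf{#1}\addtocounter{thm}{1}}
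\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Integrality and non-integrality for foldings of KLR algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNamara's folding of KLR algebras categorifies half of a quantum group
over a ring $\wt\BA$ containing $\BA=\BZ[q,q\iv]$. The main theorem of
Ma, Shoji and Zhou asserts that $\wt\BA=\BA$ always holds. We show that
this is false as stated. We give a short proof of the equality under
additional hypotheses, which cover KLR algebras of symmetric type in
characteristic zero, and all KLR algebras of finite type.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}
\medskip

Let $X$ be a Cartan datum with an admissible automorphism $\s$ of order
$n$, and let $\ul\BU_q^-$ be the negative half of the quantum group of the
folded datum. Put $\BA=\BZ[q,q\iv]$. For symmetric $X$, Lusztig [L]
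realized the integral form ${}_{\BA}\ul\BU_q^-$ inside a Grothendieck
group of complexes equipped with an action of $\s$. This group is a module
over $\BA[\z]$, where $\z$ is a primitive $n$-th root of unity, but the
structure constants of its canonical basis belong to $\BA$.

McNamara [M] carried the construction over to the algebras of
Khovanov--Lauda [KL] and Rouquier [R1]. These depend on a field $\Bk$ and on
a family of polynomials $Q_{i,i'}$. He obtained an $\BA[\z]$-algebra
$K(\SP)$ with a basis $\ul\bB$, and a categorification of $\ul\BU_q^-$ over
the ring $\wt\BA$ generated by the structure constants of $\ul\bB$. He
asked whether $\wt\BA=\BA$ ([M, Question 11.2]). For KLR algebras of
symmetric type in characteristic zero, the results of Varagnolo--Vasserot
[VV] and Rouquier [R2] lead back to Lusztig's setting, as is indicated in
[M]. Ma, Shoji and Zhou [MSZ, Thm.~3.16] assert that $\wt\BA=\BA$ in
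general. Their argument is an induction on $n$, based on reduction modulo a
prime divisor of $n$.

This paper arose from the problem of simplifying that argument.
\emph{No proof of the theorem at full strength is possible, because the
theorem is false.} We give simply laced counterexamples for $n=5$ and for
each $n\ge7$, over any $\Bk$ allowed in the theory. We also give
counterexamples of symmetric type in positive characteristic, and one with
$n=3$ (Theorem 1.8). In place of the general statement, we prove that
$\wt\BA=\BA$ in three cases (Theorem 1.6): when the $n$-th cyclotomic
polynomial is irreducible over the field of coefficients of the
$Q_{i,i'}$; for symmetric type in characteristic zero; and when the Dynkin
graph has no cycles. The second case is the one needed for the
applications to global bases in [MSZ, \S5].

The proof of Theorem 1.6 takes about a page. The basis $\ul\bB$ is produced
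by convolutions, heads and projective covers. Hence it is fixed by a
symmetry of the KLR algebra, even by one which moves $\z$. This is an
adaptation of the classical Galois argument for the rationality of
characters of finite groups. It needs no geometry, no reduction modulo a
prime, and no result of [MSZ].

The counterexamples come from simple modules which become smaller at
special values of the parameters. Kashiwara [K, \S3] exhibited this
phenomenon in types $A_1^{(1)}$ and $A_2^{(1)}$, without an automorphism,
and the module of Section 3 generalizes his first example. We construct it
from the polynomial representation of [KL], [R1]. In Section 4 we compute a
trace of $\s$ on it by the usual transfer matrix method.

\section{KLR algebras and periodic functors}

\para{1.1.}
Let $X=(I,(\ ,\ ))$ be a Cartan datum with finite index set $I$ and simple
roots $\a_i$. Its Dynkin graph joins $i$ and $i'$ by one edge when
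$(\a_i,\a_{i'})<0$. Let $\s$ be an admissible automorphism of order $n$,
that is, a permutation of $I$ which preserves the form and has no edge
inside an orbit. Write $J$ for the set of orbits, and put
$\a_j=\sum_{i\in j}\a_i$ and $Q_+^{\s}=\sum_{j\in J}\BZ_{\ge0}\a_j$.

Let $\Bk$ be an algebraically closed field in which $n\ne0$. Fix primitive
$n$-th roots of unity $\z\in\BC$ and $\ve\in\Bk$. Fix polynomials
$Q_{i,i'}\in\Bk[u,v]$ such that $Q_{i,i}=0$ and
\[
Q_{i,i'}(u,v)=Q_{i',i}(v,u)=Q_{\s i,\s i'}(u,v).
\]
For $i\ne i'$ we require that $Q_{i,i'}(1,0)\ne0$, and that $Q_{i,i'}$ be
homogeneous of degree $-2(\a_i,\a_{i'})$, where $\deg u=(\a_i,\a_i)$ and
$\deg v=(\a_{i'},\a_{i'})$. These are the hypotheses of [M, \S2] and of
[MSZ, 2.1, 3.3].

For $\b\in Q_+^{\s}$, let $I^{\b}$ be the set of words
$\nu=(\nu_1,\dots,\nu_N)$ with $\sum_k\a_{\nu_k}=\b$. The KLR algebra
$R(\b)$ is generated over $\Bk$ by orthogonal idempotents $e(\nu)$
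$(\nu\in I^{\b})$ with sum $1$, by elements $x_1,\dots,x_N$ commuting with
each other and with the $e(\nu)$, and by $\tau_1,\dots,\tau_{N-1}$. With
$s_k=(k,k+1)$ and $Q=Q_{\nu_k,\nu_{k+1}}$, the remaining relations are
\begin{gather*}
\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad
\tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
\tau_k^2e(\nu)=Q(x_k,x_{k+1})e(\nu),\\
(\tau_kx_l-x_{s_k(l)}\tau_k)e(\nu)
 =\delta_{\nu_k,\nu_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\nu),\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)
 =\delta_{\nu_k,\nu_{k+2}}
  \frac{Q(x_k,x_{k+1})-Q(x_{k+2},x_{k+1})}{x_k-x_{k+2}}e(\nu).
\end{gather*}
The elements $e(\nu)$, $x_ke(\nu)$, $\tau_ke(\nu)$ have degrees $0$,
$(\a_{\nu_k},\a_{\nu_k})$, $-(\a_{\nu_k},\a_{\nu_{k+1}})$. We let $\s$ act
on $R(\b)$ by $e(\nu)\mapsto e(\s\nu)$, fixing the $x_k$ and $\tau_k$.

\para{1.2.}
The category $\SC_{\b}$ attached to the periodic functor $\s^*$ consists of
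pairs $(M,\f)$, where $M$ is a graded $R(\b)$-module and $\f:M\to M$ is a
linear map of degree zero such that
\[
\f^n=\id,\qquad \f(ry)=\s\iv(r)\f(y)\qquad(r\in R(\b),\ y\in M).
\]
Morphisms are module maps of degree zero commuting with $\f$. We write $q$
for the shift which raises degrees by one, and put $\z(M,\f)=(M,\ve\f)$.
An object is \emph{traceless} if, for some divisor $d\ge2$ of $n$, the
module is a direct sum of $d$ graded submodules permuted cyclically by
$\f$. The convolution of $(M,\f)\in\SC_{\b}$ and $(M',\f')\in\SC_{\b'}$ is
the induced module
\[
M\circ M'=R(\b+\b')\otimes_{R(\b)\otimes R(\b')}(M\otimes M'),
\]
equipped with the map $\s\iv\otimes\f\otimes\f'$.

Let $K(\SP)$ be the $\BZ[\z]$-module generated by the isomorphism classes
of finitely generated projective objects of all the $\SC_{\b}$, with
relations $[P\oplus P']=[P]+[P']$, $[\z P]=\z[P]$, and $[P]=0$ for
traceless $P$. Shift and convolution make it an $\BA[\z]$-algebra.

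\para{1.3.}
Take $\s$-invariant scalars $\la_{i,i'}=\la_{i',i}\in\Bk^{\times}$ with
$\la_{i,i}=1$. Multiplying each generator $\tau_ke(\nu)$ by
$\la_{\nu_k,\nu_{k+1}}$ replaces $Q_{i,i'}$ by $\la_{i,i'}^2Q_{i,i'}$,
compatibly with $\s$ and with convolution. So we may fix a total order on
$J$ and assume that
\begin{equation*}
\tag{1.3.1}
Q_{i,i'}(1,0)=1\qquad(i\in j,\ i'\in j',\ i\ne i',\ j\le j').
\end{equation*}
This divides each polynomial by one of its coefficients, so it does not
enlarge the field which the coefficients generate. Now $Q_{i,i'}=1$
whenever $(\a_i,\a_{i'})=0$.

For $j\in J$, let $L(j)\in\SC_{\a_j}$ be the object with basis $[\nu]$
$(\nu\in I^{\a_j})$ in degree zero, where
\[
e(\nu)[\nu]=[\nu],\quad x_k[\nu]=0,\quad \tau_k[\nu]=[s_k\nu],\quad
\f[\nu]=[\s\iv\nu].
\]
Its projective cover $P(j)$ is described in [M, \S7]. For any
$\nu\in I^{\a_j}$, the underlying module is $R(\a_j)e(\nu)$, and
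\begin{equation*}
\tag{1.3.2}
\f(e(\nu))=\tau_we(\nu),\qquad\text{where } w\nu=\s\iv\nu.
\end{equation*}
Here $\tau_w$ is the product of the $\tau_k$ along a reduced expression of
the permutation $w$.

The crystal operators of [M] send a simple object $S$ to the heads
$\head(L(j)\circ S)$ and $\head(S\circ L(j))$, shifted by powers of $q$
whose values will not matter. Let $\ul\bB^*$ be the set of isomorphism
classes obtained from $(\Bk,\id)\in\SC_0$ by these operators. We use the
following result.

\begin{thm}[{[M, \S\S3, 8--10, especially Thm.~10.8]}]
The members of $\ul\bB^*$ have simple underlying modules. Every object with
simple underlying module is isomorphic to $\z^aq^dS$ for some $a,d\in\BZ$
and exactly one $S\in\ul\bB^*$. The classes of the projective covers of the
members of $\ul\bB^*$ form an $\BA[\z]$-basis $\ul\bB$ of $K(\SP)$, which
contains every $[P(j)]$.
\end{thm}

\para{1.5.}
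Let $\wt\BA\subset\BA[\z]$ be the ring generated over $\BA$ by the
structure constants of $\ul\bB$. It does not depend on the choice of $\f$
in $L(j)$. Indeed, replacing each $L(j)$ by $\z^{a_j}L(j)$ multiplies the
basis elements of weight $\sum m_j\a_j$ by $\z^{\sum a_jm_j}$, which leaves
the structure constants unchanged.

The assertion of [MSZ, Thm.~3.16] is that $\wt\BA=\BA$. Whenever this
equality holds, [M, Thms.~6.1, 6.2] give an algebra isomorphism from
${}_{\BA}\ul\BU_q^-$ onto the $\BA$-span of $\ul\bB$, together with the
dual isomorphism for $\ul\bB^*$.

We say that the KLR algebra is of \emph{symmetric type} if every
$Q_{i,i'}$ is a scalar multiple of a power of $u-v$.

\begin{thm}
We have $\wt\BA=\BA$ in each of the following cases.
\begin{enumerate}
\item The $n$-th cyclotomic polynomial is irreducible over the subfield
$\Bk_0\subset\Bk$ generated by the coefficients of the $Q_{i,i'}$.
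\item The KLR algebra is of symmetric type and $\Bk$ has characteristic
zero.
\item The Dynkin graph of $X$ has no cycles.
\end{enumerate}
\end{thm}

Case (i) includes $n\le2$, as well as rational or generic coefficients in
characteristic zero. Case (iii) includes all $X$ of finite type, and all
$X$ of affine type other than $A_r^{(1)}$ with $r\ge2$.

\para{1.7.}
In the next theorem the vertices are $a_s,b_s$ $(s\in\BZ/n\BZ)$ and, in (i)
and (ii), one more vertex $c$. The automorphism $\s$ adds $1$ to the index
$s$ and fixes $c$. We list certain $Q_{i,i'}$, which determine the
corresponding $Q_{i',i}$, and put $Q_{i,i'}=1$ for all other pairs
$i\ne i'$. We set $(\a_i,\a_i)=2$, and let $-(\a_i,\a_{i'})$ be the ordinary
degree of $Q_{i,i'}$ for $i \ne i'$. All the conditions of 1.1 are then
satisfied. So is (1.3.1), if the orbit of the $b_s$ comes first.

\begin{thm}
We have $\wt\BA\ne\BA$ in each of the following cases.
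\begin{enumerate}
\item $n=5$ or $n\ge7$, and
\[
Q_{b_s,a_s}=Q_{b_s,c}=u-v,\qquad Q_{b_s,a_{s+1}}=u-\ve v.
\]
\item $n=5$ or $n\ge7$, the field $\Bk$ has characteristic
$p\equiv1\pmod n$, and
\[
Q_{b_s,a_s}=Q_{b_s,c}=u-v,\qquad Q_{b_s,a_{s+1}}=(u-v)^m,
\]
where $m$ is a positive integer whose image in $\Bk$ is $\ve$.
\item $n=3$, and
\[
Q_{b_s,a_s}=u^2+uv+v^2,\qquad Q_{b_s,a_{s+1}}=u-\ve v.
\]
\end{enumerate}
\end{thm}

In particular, neither of the two assumptions in Theorem 1.6 (ii) can be
dropped. Theorem 1.6 is proved in Section 2. The proof of Theorem 1.8, in
Sections 3 and 4, is independent of it.

\section{The proof of Theorem 1.6}

\para{2.1.}
Let $\kappa$ be an integer prime to $n$. A \emph{symmetry of exponent
$\kappa$} is a pair $(g,\pi)$ of the following kind. Here $g$ is a field
automorphism of $\Bk$, and $\pi$ is a permutation of $I$ preserving the
form and each $\s$-orbit. We require that, for some integer $m$ prime to
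$n$,
\begin{equation*}
\tag{2.1.1}
Q_{\pi i,\pi i'}=g(Q_{i,i'}),\qquad \pi\s=\s^m\pi,\qquad
g(\ve^{\kappa})=\ve^m,
\end{equation*}
where $g$ acts on polynomials through their coefficients.

\begin{prop}
If a symmetry of exponent $\kappa$ exists, then the structure constants of
$\ul\bB$ are fixed by the $\BA$-algebra automorphism
$\z\mapsto\z^{\kappa}$ of $\BA[\z]$.
\end{prop}

\begin{proof}
By (2.1.1), each $R(\b)$ has a graded ring automorphism $\rho$ which acts
as $g$ on scalars, sends $e(\nu)$ to $e(\pi\nu)$, and fixes the $x_k$ and
$\tau_k$. It satisfies $\rho\s=\s^m\rho$. Let $\rho^*M$ be the group $M$
with $r$ acting as $\rho(r)$. Then
\[
\Theta(M,\f)=(\rho^*M,\f^m)
\]
defines an additive functor from $\SC_{\b}$ to itself which commutes with
$q$. Since $m$ is prime to $n$, it is invertible and preserves traceless
objects. Multiplication by $\ve^m$ on $M$ is multiplication by
$\ve^{\kappa}$ on $\rho^*M$, so $\Theta(\z M)=\z^{\kappa}\Theta M$.
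Moreover we have isomorphisms
\begin{align*}
\Theta M\circ\Theta M'&\simeq\Theta(M\circ M'),
 & r\otimes y\otimes y'&\mapsto\rho(r)\otimes y\otimes y',\\
L(j)&\simeq\Theta L(j),
 & \la[\nu]&\mapsto g(\la)[\pi\nu]\quad(\la\in\Bk).
\end{align*}
They respect the maps $\f$ because $\rho\s\iv=\s^{-m}\rho$ and
$\pi\s\iv=\s^{-m}\pi$. Likewise $\Theta(\Bk,\id)\simeq(\Bk,\id)$.

Thus $\Theta$ induces a ring automorphism of $K(\SP)$ with $q\mapsto q$ and
$\z\mapsto\z^{\kappa}$. Being an equivalence of abelian categories,
$\Theta$ commutes with heads and projective covers. By induction on the
number of crystal operators, it fixes every member of $\ul\bB^*$, and hence
every member of $\ul\bB$. Applying it to an expansion
$bb'=\sum_{b''}c_{b,b'}^{b''}b''$ in the basis $\ul\bB$, we see that every
$c_{b,b'}^{b''}$ is fixed.
\end{proof}

\para{2.3.}
An element of $\BA[\z]$ fixed by all the automorphisms
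$\z\mapsto\z^{\kappa}$ lies in $\BA$. To prove Theorem 1.6, it therefore
suffices to find a symmetry of each exponent $\kappa$.

In case (i), some automorphism of $\Bk_0(\ve)$ over $\Bk_0$ sends
$\ve^{\kappa}$ to $\ve$. It extends to an automorphism $g$ of the
algebraically closed field $\Bk$. Take $\pi=\id$ and $m=1$.

In case (ii), the normalization (1.3.1) makes every nonzero $Q_{i,i'}$
equal to a power of $u-v$, up to sign. So $\Bk_0=\mathbf Q$, and case (i)
applies.

In case (iii), each component of the graph is a finite tree, whose centre
is a vertex or an edge. No power of $\s$ exchanges the ends of an edge, so
the stabilizer of a component fixes one of its vertices. Hence we can
choose a $\s$-stable set of root vertices, one in each component. Working
outwards from the roots, choose representatives of the $\s$-orbits so that
the parent of a representative is again a representative. Put
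$\pi(\s^si)=\s^{\kappa s}i$ for each representative $i$. This defines a
permutation of each orbit, and $\pi\s=\s^{\kappa}\pi$. Every edge has the
form $\{\s^si,\s^si'\}$ with representatives $i,i'$, and $\pi$ acts on both
ends as $\s^{(\kappa-1)s}$. So $\pi$ permutes the edges and preserves their
polynomials. It therefore also permutes the non-adjacent pairs, whose
polynomials are all $1$, and it preserves the form. Take $g=\id$ and
$m=\kappa$. This proves Theorem 1.6. \qed

\section{Simple modules and coinvariant algebras}

\para{3.1.}
In this section we assume that $I=I_-\sqcup I_+$, where both parts are
$\s$-stable and neither contains an edge. Fix
$\b=\sum_ir_i\a_i\in Q_+^{\s}$ with all $r_i\ge1$. Let $H_i$ be the quotient
of $\Bk[z_{i,1},\dots,z_{i,r_i}]$ by the ideal generated by the symmetric
polynomials without constant term. Put $H=\bigotimes_iH_i$, with
$\deg z_{i,p}=(\a_i,\a_i)$ and $\s(z_{i,p})=z_{\s i,p}$. We need two
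standard facts, valid over any field (cf.\ [KL, \S2.2]).

\medskip\noindent
(3.1.1) \ For any ordering $t_1,\dots,t_{r_i}$ of the variables of $H_i$,
we have $t_1^{r_i}=0$, and the monomials $\prod_pt_p^{e_p}$ with
$0\le e_p\le r_i-p$ form a basis of $H_i$.

\medskip\noindent
(3.1.2) \ The multiplications by the variables and the divided differences
in consecutive variables generate the algebra $\End_{\Bk}(H_i)$.

\medskip
For $\nu\in I^{\b}$, write $z_k^{\nu}=z_{i,p}$ if $\nu_k$ is the $p$-th
occurrence of $i$ in $\nu$. Define the polynomial
\[
E_{\nu}=\prod_{k<l,\ \nu_k\in I_+,\ \nu_l\in I_-}
 Q_{\nu_k,\nu_l}(z_k^{\nu},z_l^{\nu}).
\]
Let $M$ be the free $H$-module on symbols $[\nu]$ $(\nu\in I^{\b})$ of
degree $-\frac12\deg E_{\nu}$. It is a graded $R(\b)$-module, in which
$e(\nu)$ is the projection to $H[\nu]$, the element $x_k$ acts on $H[\nu]$
as $z_k^{\nu}$, and
\begin{equation*}
\tag{3.1.3}
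\tau_k(h[\nu])=
\begin{cases}
(\partial h)[\nu] &\text{if }\nu_k=\nu_{k+1},\\
Q_{\nu_k,\nu_{k+1}}(z_k^{\nu},z_{k+1}^{\nu})\,h[s_k\nu]
 &\text{if }\nu_k\in I_-,\ \nu_{k+1}\in I_+,\\
h[s_k\nu] &\text{otherwise.}
\end{cases}
\end{equation*}
Here $\partial$ is induced by the divided difference
$h\mapsto(h'-h)/(z_k^{\nu}-z_{k+1}^{\nu})$, where $h'$ is $h$ with these two
variables exchanged. Indeed, with the polynomial ring in place of $H$, this
is the polynomial representation ([R1, Prop.~3.12]; see also [KL, \S2.3]),
with the variables labelled by occurrence instead of position. Its
operators commute with the symmetric polynomials, so they act on $M$.

\begin{lem}
The subspace $L=\bigoplus_{\nu}E_{\nu}H[\nu]$ is a simple submodule of $M$.
The formula $\f_L(h[\nu])=\s\iv(h)[\s\iv\nu]$ makes it an object of
$\SC_{\b}$.
\end{lem}

\begin{proof}
In the first case of (3.1.3), $E_{\nu}$ is symmetric in $z_k^{\nu}$ and
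$z_{k+1}^{\nu}$. In the second, $E_{s_k\nu}$ is $E_{\nu}$ times the
displayed factor. In the third, $E_{s_k\nu}$ divides $E_{\nu}$. Hence $L$
is a submodule.

Order $I$ so that $I_-$ precedes $I_+$, and let $\mu\in I^{\b}$ be the
weakly increasing word. Then $E_{\mu}=1$, so $L\ne0$. Any $\nu$ can be
sorted into $\mu$ by exchanging adjacent letters with $\nu_k>\nu_{k+1}$.
The corresponding product of the $\tau_k$ sends $h[\nu]$ to $h[\mu]$, and
the reversed product sends $h[\mu]$ to $E_{\nu}h[\nu]$. A nonzero submodule
of $L$ therefore contains a nonzero element of $H[\mu]$. By (3.1.2) it
contains $H[\mu]$, and then it contains every $E_{\nu}H[\nu]$. So $L$ is
simple.

The last assertion follows from $\s(z_k^{\nu})=z_k^{\s\nu}$ and the
$\s$-invariance of the $Q_{i,i'}$.
\end{proof}

\para{3.3.}
If an operator of order dividing $n$ on a finite dimensional $\Bk$-space
has eigenvalues $\ve^{e_1},\dots,\ve^{e_d}$, we write $\Tr$ for its Brauer
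trace $\z^{e_1}+\dots+\z^{e_d}$. For a finite dimensional graded space $V$
with an action of $\langle\s\rangle$, put
\[
\ch V=\sum_d\Tr(\s\iv,V_d)\,q^d.
\]
This is multiplicative on tensor products. It has integer coefficients if
$\s$ permutes a homogeneous basis of $V$. Define
\begin{equation*}
\tag{3.3.1}
B=\Bk[z_i\mid i\in I]/(z_i^{r_i}\mid i\in I),\qquad
E=\prod_{i\in I_-,\ i'\in I_+}Q_{i,i'}(z_i,z_{i'})\in B,
\end{equation*}
with $\deg z_i=(\a_i,\a_i)$ and $\s(z_i)=z_{\s i}$. The element $E$ is
homogeneous and fixed by $\s$.

\begin{prop}
If $\wt\BA=\BA$, then $\ch(EB)\in\BZ[q]$.
\end{prop}

\begin{proof}
For a finitely generated projective object $(P,\f)$ of $\SC_{\b}$, put
\[
\chi(P)=\sum_d
\Tr\bigl(f\mapsto\f_Lf\f\iv,\ \Hom_{R(\b)}(P,L)_d\bigr)q^d,
\]
where the index $d$ denotes the maps raising degrees by $d$. Up to
conventions this is the pairing of [M, Lemma 3.1]. It is additive, and
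$\chi(\z^aq^dP)=\z^{-a}q^{-d}\chi(P)$. It vanishes on traceless objects,
because an operator permuting $d\ge2$ summands cyclically is conjugate to
its multiple by a primitive $d$-th root of unity. So $\chi$ is defined on
the part of $K(\SP)$ of weight $\b$.

The homogeneous eigenspaces of $f\mapsto\f_Lf\f\iv$ are the spaces of
morphisms from $(P,\f)$ to the pairwise non-isomorphic simple objects
$\z^aq^d(L,\f_L)$, where $a\in\BZ/n\BZ$ and $d\in\BZ$. By Theorem 1.4,
$\chi$ therefore takes a value $\z^{a_0}q^{d_0}$ on one element of $\ul\bB$
of weight $\b$, and vanishes on the others.

For a sequence $\Bj=(j_1,\dots,j_l)$ in $J$ with
$\a_{j_1}+\dots+\a_{j_l}=\b$, put $P(\Bj)=P(j_1)\circ\dots\circ P(j_l)$.
Since $\wt\BA=\BA$, its class lies in the $\BA$-span of $\ul\bB$. Hence
\begin{equation*}
\tag{3.4.1}
\chi(P(\Bj))\in\z^{a_0}\BA\qquad\text{for all }\Bj.
\end{equation*}

Let $\nu$ be a word obtained by concatenating orderings of
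$j_1,\dots,j_l$. By (1.3.2), $P(\Bj)$ is the module $R(\b)e(\nu)$ with
$\f(e(\nu))=\tau_we(\nu)$, where $w$ preserves the $l$ blocks and
$w\nu=\s\iv\nu$. The homomorphisms $P(\Bj)\to L$ are the maps
$f_h:e(\nu)\mapsto h[\nu]$ with $h\in E_{\nu}H$. Only the third case of
(3.1.3) occurs within a block, so $\tau_w(h[\nu])=h[\s\iv\nu]$. It follows
that $\f_Lf_h=f_{\s\iv(h)}\f$, and thus
\begin{equation*}
\tag{3.4.2}
\chi(P(\Bj))=q^{\deg[\nu]}\ch(E_{\nu}H).
\end{equation*}

We apply this to two sequences. First let all orbits in $I_-$ precede all
orbits in $I_+$. Then $E_{\nu}=1$, and $\ch H$ has constant term $1$. By
(3.4.1), $\z^{a_0}=\pm1$.

Next let $\Bj$ consist, in this order, of all but one of the copies of each
orbit in $I_-$, one copy of each orbit in $I_+$, one copy of each orbit in
$I_-$, and the remaining copies of the orbits in $I_+$. Put
$z_i=z_{i,r_i}$ for $i\in I_-$, and $z_i=z_{i,1}$ for $i\in I_+$. Then
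$E_{\nu}=E$. By (3.1.1), $H=B\otimes W$, where $W$ is spanned by a
$\s$-stable set of monomials in the other variables. So
$E_{\nu}H=EB\otimes W$, and (3.4.1) and (3.4.2) give
$\ch(EB)\ch W\in\BA$. As $\ch W\in1+q\BZ[q]$ is a unit of $\BZ[[q]]$, the
proposition follows.
\end{proof}

\section{The proof of Theorem 1.8}

\para{4.1.}
In all three cases we take $I_-=\{b_s\mid s\in\BZ/n\BZ\}$. Let
$V\subset B$ be the span of the variables. Then $EV$ is a homogeneous
component of $EB$. By Proposition 3.4, it suffices to choose the $r_i$ so
that $\Tr(\s\iv,EV)\notin\BZ$.

In case (i), take $r_{a_s}=2$ and $r_{b_s}=r_c=3$. The generators of
$R(\b)$ are no longer needed, and we write $x_s=-z_{a_s}$, $y_s=z_{b_s}$,
$z=-z_c$. Then $x_s^2=y_s^3=z^3=0$, and
\[
E=E_0\prod_s(z+y_s),\qquad
E_0=\prod_s(y_s+x_s)(y_{s-1}+\ve x_s).
\]
The top monomial $z^2\prod_sx_sy_s^2$ of $B$ has ordinary degree $3n+2$,
and $E$ has ordinary degree $3n$. For $f,f'\in V$, let
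$\langle f,f'\rangle$ be the coefficient of the top monomial in $ff'E$.
This is a $\s$-invariant symmetric bilinear form. A nonzero element of $B$
of ordinary degree $3n+1$ has a nonzero product with some variable. Hence
the radical of the form is the kernel of $V\to EV$, $f\mapsto Ef$.

Consider the matrices
\[
T=\begin{pmatrix}1&0\\1&\ve\end{pmatrix},\quad
F=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
G=\begin{pmatrix}0&1\\-1&1\end{pmatrix},\quad
G'=\begin{pmatrix}-1&1\\0&0\end{pmatrix}.
\]
Since $T$ has the distinct eigenvalues $1$ and $\ve$, we have $T^n=1$. Let
$V'\subset V$ be the span of the $x_s$ and $y_s$. Define a linear map
$\eta$ from $V'$ to the $2\times2$ matrices over $\Bk$ by
\[
\eta(x_s)=T^sFT^{-s},\qquad \eta(y_s)=T^sGT^{-s}.
\]
We write $\tr$ for the ordinary trace of a matrix.

\begin{lem}
For $f,f'\in V'$ we have
$\langle f,f'\rangle=\tr\bigl(\eta(f)\eta(f')\bigr)$.
\end{lem}

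\begin{proof}
By homogeneity, $\langle f,f'\rangle$ is the coefficient of
$\prod_sx_sy_s^2$ in $ff'E_0\prod_s(1+y_s)$. Since $x_s^2=y_s^3=0$, direct
multiplication gives
\begin{align*}
(y_s+x_s)(y_{s-1}+\ve x_s)
 &=\begin{pmatrix}y_{s-1}&\ve\end{pmatrix}(x_s+F)
   \begin{pmatrix}1\\y_s\end{pmatrix},\\
(1+y_s)\begin{pmatrix}1\\y_s\end{pmatrix}
 \begin{pmatrix}y_s&\ve\end{pmatrix}
 &=(y_s^2+y_sG+G')\,T.
\end{align*}
Multiplying around the cycle, we obtain
\begin{equation*}
\tag{4.2.1}
E_0\prod_s(1+y_s)
=\tr\prod_{s=0}^{n-1}\bigl((x_s+F)(y_s^2+y_sG+G')\,T\bigr),
\end{equation*}
where $s$ increases from left to right.

We may assume that $f$ and $f'$ are variables. Multiply (4.2.1) by $ff'$
and take the coefficient of $\prod_sx_sy_s^2$. The factor $x_s+F$
contributes $1$, $F$ or $0$, according as $x_s$ has exponent $0$, $1$ or $2$
in $ff'$. In the same way $y_s^2+y_sG+G'$ contributes $1$, $G$ or $G'$. For
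$f\ne f'$ this is the required formula, because $T^n=1$. For example, if
$0\le s\le t<n$, then
\[
\langle x_s,y_t\rangle=\tr(T^sFT^{t-s}GT^{n-t})
=\tr\bigl(\eta(x_s)\eta(y_t)\bigr).
\]
For $f=f'$ the formula follows from $\tr F^2=0$ and
$\tr G^2=-1=\tr G'$.
\end{proof}

\para{4.3.}
We finish case (i). Let $V_{\la}$ be the $\la$-eigenspace of $\s$ on $V$,
and assume $\la\ne1$. Then $V_{\la}\subset V'$, and $V_{\la}$ is orthogonal
to every eigenspace other than $V_{\la\iv}$. So $\dim EV_{\la}$ is the rank
of the pairing between $V_{\la}$ and $V_{\la\iv}$.

The map $\eta$ intertwines $\s$ with conjugation by $T$. In a basis of
eigenvectors of $T$, this conjugation fixes the diagonal matrices and
multiplies the two off-diagonal matrix units by $\ve$ and $\ve\iv$. The
numbers $1,\ve,\ve\iv$ are distinct. If $\la\ne\ve^{\pm1}$, then
$\eta(V_{\la})=0$, and the rank is $0$ by Lemma 4.2.

The only $F$-stable line in $\Bk^2$ is the first coordinate axis, which is
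not $T$-stable. Hence both off-diagonal entries of $F=\eta(x_0)$ in the
eigenbasis of $T$ are nonzero. So $\eta(V_{\ve})$ and $\eta(V_{\ve\iv})$
are the lines spanned by the two off-diagonal matrix units. The product of
these units has trace $1$, so the rank is $1$ for $\la=\ve^{\pm1}$.
Therefore
\begin{equation*}
\tag{4.3.1}
\Tr(\s\iv,EV)=\dim EV_1+\z+\z\iv.
\end{equation*}
The number $\z+\z\iv$ is irrational for $n=5$ and for $n\ge7$. This proves
(i).

\para{4.4.}
In case (ii), take $r_{a_s}=2$, $r_{b_s}=m+2$ and $r_c=3$. Denote the
resulting data by $\wt B,\wt E,\wt V$, and keep $B,E,V$ for those of case
(i). Since $x_{s+1}^2=0$ and $m=\ve$ in $\Bk$, we have
\[
(y_s+x_{s+1})^m=y_s^{m-1}(y_s+\ve x_{s+1}).
\]
Multiplication by $\prod_sy_s^{m-1}$ defines a $\s$-equivariant injection
$B\to\wt B$, which therefore carries $EV$ onto $\wt E\wt V$. So (ii)
follows from (4.3.1).

\para{4.5.}
In case (iii), take all $r_i=3$, and put $x_s=z_{a_s}$, $y_s=z_{b_s}$. The
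element $D=\prod_s(y_s^2+y_sx_s+x_s^2)$ satisfies $y_sD=x_sD$. Let
$C\subset B$ be the subalgebra generated by the $x_s$. Multiplication by
$D$ maps $C$ onto $DB$. It is $\s$-equivariant, and it is injective on $C$,
as one sees from the coefficient of $\prod_sy_s^2$. Thus it identifies
$\Delta C$ with $EB$, where
\[
\Delta=\prod_s(x_s-\ve x_{s+1})=(w_0-w_1)(w_1-w_2)(w_2-w_0),
\qquad w_s=\ve^sx_s.
\]
Using $w_s^3=0$, we find
\[
w_s\Delta=h_{s+2}-h_{s+1},\qquad\text{where }
h_s=w_{s+1}^2w_{s+2}^2+w_s^2w_{s+1}w_{s+2}.
\]
The $h_s$ are linearly independent. So the linear forms in $C$ killed by
$\Delta$ are exactly the multiples of $w_0+w_1+w_2$, on which $\s\iv$ acts
by $\ve$. The Brauer trace of $\s\iv$ on the space of all linear forms in
$C$ is $0$. Hence $\Tr(\s\iv,EV)=-\z\notin\BZ$. This completes the proof
of Theorem 1.8. \qed

\para{Remarks 4.6.}
(i) The argument of [MSZ] breaks down at the following point. Suppose for
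simplicity that $n$ is a power of a prime $\ell$. The map $\Psi^*$ of
[MSZ, 4.11] is defined to be linear over $\wt\BA/\ell\wt\BA$. In the proof
of [MSZ, Lemma 4.12] it is treated as the map which forgets $\f$, and that
map sends $\z$ to $1$. The two maps agree modulo $1-\z$, but they need not
agree modulo $\ell$. A congruence modulo $1-\z$ cannot detect rationality,
since every element of $\BZ[\z]$ is congruent to an integer.

(ii) It is stated in [M, Lemma 11.3] that
$\wt\BA\subset\BA[\z+\z\iv]$. Parts (i) and (ii) of Theorem 1.8 do not
conflict with this, but part (iii) shows that it too fails for general
$Q_{i,i'}$. The duality of [M, \S5] fixes $\ul\bB$ and inverts $\z$ and $q$
simultaneously. The structure constants are thus invariant under
$(\z,q)\mapsto(\z\iv,q\iv)$, but this allows elements such as
$\z q+\z\iv q\iv$. We have not used that lemma.

\begin{thebibliography}{MSZ}

\bibitem[K]{K} M. Kashiwara,
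Notes on parameters of quiver Hecke algebras, arXiv:1204.1776.

\bibitem[KL]{KL} M. Khovanov and A. D. Lauda,
A diagrammatic approach to categorification of quantum groups I,
Represent. Theory {\bf 13} (2009), 309--347.

\bibitem[L]{L} G. Lusztig,
Introduction to quantum groups, Progress in Math. {\bf 110},
Birkh\"auser, 1993.

\bibitem[M]{M} P. J. McNamara,
Folding KLR algebras, J. London Math. Soc. (2) {\bf 100} (2019), 447--469;
arXiv:1603.05768.

\bibitem[MSZ]{MSZ} Y. Ma, T. Shoji and Z. Zhou,
Foldings of KLR algebras, arXiv:2210.10279.
(All references are to the arXiv version.)

\bibitem[R1]{R1} R. Rouquier,
2-Kac-Moody algebras, arXiv:0812.5023.

\bibitem[R2]{R2} R. Rouquier,
Quiver Hecke algebras and 2-Lie algebras,
Algebra Colloq. {\bf 19} (2012), 359--410.

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot,
Canonical bases and KLR-algebras,
J. Reine Angew. Math. {\bf 659} (2011), 67--100.

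\end{thebibliography}

\end{document}
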